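\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mf}{\mathfrak}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}[1]{\vskip 0.1in\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$}
\begin{document}

\title{No Hidden $E_{11}$:\\ Lorentzian Algebras and Sixteen Supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chaudhuri has conjectured that theories with sixteen supercharges have the hidden symmetry algebra $E_{11}\times G$, where $G$ comes from the Yang-Mills sector. We settle the underlying algebraic question by classifying all embeddings of $E_N$, $N\ge10$, in every symmetrizable Kac-Moody or Borcherds algebra of Lorentzian signature. Each is conjugate to the inclusion of a Dynkin subdiagram, and its commutant can be read from the diagram. We assume no regularity, no integrability and no relation between the Cartan subalgebras. We also give the corresponding criterion for almost split real forms. It follows that the algebra $\so(8,8+n)^{+++}$ of half-maximal supergravity contains no real form of $E_{10}$ or $E_{11}$, for any number $n$ of vector multiplets. Conversely, for $n\ge1$, even its affine subalgebra fits in no $E_N\times G$. The conjecture does have a true counterpart one rank lower: the commutants of $E_{10}$ in the fake monster algebra are exactly $E_8\oplus E_8$ and $\so(32)$. The proofs are given in the appendices.
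\end{abstract}

\section{Introduction}

In \cite{ch}, Chaudhuri proposed that the heterotic, type I and CHL theories \cite{chl} share the algebra $E_{11}$ with eleven-dimensional supergravity. They would differ only in a commuting finite-dimensional factor $G$. The proposal was meant to fix the symmetry of a reduced matrix model for M theory. It left a definite problem open: to find Chevalley generators for $E_{11}$ among the symmetry generators of a theory with sixteen supercharges. In this paper we solve that problem by finding every copy of $E_{11}$ in every Lorentzian algebra.

Let us recall the setting. Toroidal reduction of maximal supergravity produces the Cremmer-Julia sequence of exceptional algebras \cite{cj}, which West continued to $E_{11}=E_8^{+++}$ \cite{west}. We write $\mf s^+$, $\mf s^{++}$ and $\mf s^{+++}$ for the affine, over- and very-extensions of a simple Lie algebra $\mf s$. Half-maximal supergravity with $n$ vector multiplets has the symmetry $\so(8,8+n)$ in three dimensions, and its affine extension in two \cite{sen}. At generic Wilson lines, $n=16$ for the heterotic string and $n=8$ for the first CHL model. The very-extension $\so(8,8+n)^{+++}$ reproduces the potentials and branes of these theories \cite{sw,bgnr}. For $n=0$ it is a subalgebra of $E_{11}$ \cite{sw,kn}.

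A comparison of Dynkin diagrams does not by itself test the conjecture, because Lorentzian algebras have many subalgebras that their diagrams do not show \cite{fn}. For example, $E_{10}$ contains every simply-laced hyperbolic algebra \cite{vis}. There are also finite-dimensional subalgebras, such as the principal $\so(1,2)$ of a hyperbolic algebra, which do not act locally finitely \cite{no}. The conjugacy theorems of Peterson and Kac \cite{pk} do not apply to those.

The closest earlier work concerns {\em regular} embeddings, in which the Chevalley generators are assumed to be real root vectors. Carbone, Raghavan, Ransingh, Roy and Viswanath \cite{crrrv} count the regular embeddings of an over-extended algebra in a Kac-Moody algebra with symmetric Cartan matrix, of any signature. This covers the regular embeddings of $E_{10}$ in such algebras. Further obstructions to regular embeddings appear in \cite{rrv}. Glennon \cite{glennon} has argued from level decompositions that $K_{27}=D_{24}^{+++}$ is not a subalgebra of $E_{27}$.

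We will consider arbitrary homomorphisms of $E_N$, for all $N\ge10$. The target may have several root lengths and imaginary simple roots, and we also treat real forms. The main point is that regularity can be {\em proved}. Our method borrows the optimal gradings and minimal vectors of Kempf and Ness \cite{kempf}. It uses a positivity argument familiar from unitary $\so(1,2)$ actions \cite{no}, which gives an inhomogeneous relative of Marquis' theorem on nonvanishing brackets \cite{marquis}. The reduction to an affine subdiagram is in the spirit of \cite{crrrv}, and the description of the commutant has a known analogue for Coxeter groups \cite{deodhar}.

In section 2 we state the three theorems. Section 3 applies them to half-maximal supergravity, and section 4 to the fully compactified heterotic string. Section 5 lists what remains open. Appendix A collects the background, and Appendices B--D contain the proofs.

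\section{The Embeddings of $E_{11}$}

By a {\em Lorentzian Borcherds algebra} we mean a Lie algebra graded by a Lorentzian lattice, with root norms bounded above and a positive contravariant form on its root spaces. The precise definition is in Appendix A. The class includes all symmetrizable Kac-Moody algebras of signature $(r-1,1)$, and so all over- and very-extensions. It also includes the fake monster algebra. The {\em Dynkin diagram} is that of the real simple roots. {\em Conjugation} refers to the group generated by the exponentials of real root vectors and of the Cartan subalgebra. Algebras are complex unless stated otherwise.

For a subdiagram $\Gamma$, the {\em neighbours} of $\Gamma$ are the nodes outside it that are linked to it. We write $\Gamma^\perp$ for what is left after deleting $\Gamma$ and its neighbours.

\head{Theorem 1:} {\em Let $\g$ be a Lorentzian Borcherds algebra of rank $r$, and let $\phi:E_N\to\g$ be a nonzero homomorphism, $N\ge10$. Up to conjugation in $\g$ and the Chevalley involution of $E_N$, there are real simple roots $\alpha_1,\dots,\alpha_N$ of $\g$ such that
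\begin{equation}
\phi(e_i)\in\g_{\alpha_i},\qquad \phi(f_i)\in\g_{-\alpha_i}.
\end{equation}
They form a subdiagram $\Gamma$ of type $E_N$. The commutant of $\phi(E_N)$ is the finite-dimensional reductive algebra of rank $r-N$ with diagram $\Gamma^\perp$.}

\vskip 0.1in The bound $N\ge10$ is sharp. The adjoint representation of $E_8$ embeds $E_9$ in $\so(248)^{++}$ with Dynkin index $30$, whereas a subdiagram has index one.

Supergravity requires real forms. Those that occur are {\em almost split}: complex conjugation takes the positive Borel subalgebra to a conjugate of itself. Such a form is described by a Satake diagram, which consists of a set of black nodes and an involution $\tau$ of the Dynkin diagram \cite{bbbr}.

\head{Theorem 2:} {\em An almost split real form of an indecomposable symmetrizable Kac-Moody algebra of Lorentzian signature contains a real form of $E_N$, $N\ge10$, if and only if its Satake diagram has a $\tau$-invariant subdiagram of type $E_N$ with no black neighbour.}

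\vskip 0.1in The third theorem concerns inclusions in the opposite direction. The affine algebra $\mf s^+$ includes its central element and its derivation.

\head{Theorem 3:} {\em Let $\mf s$ be a finite-dimensional simple Lie algebra, $\mf k$ any finite-dimensional Lie algebra, and $N\ge10$. Then $\mf s^+$ embeds in $E_N\oplus\mf k$ if and only if $\mf s$ embeds in $E_8$.}

\section{The Theory with Sixteen Supercharges}

The conjecture of \cite{ch} has two algebraic readings. In the first, $E_{11}\times G$ is the endpoint of a Cremmer-Julia sequence, so it must contain the symmetry found in two dimensions. In the second, $E_{11}\times G$ is to be assembled from the generators of the half-maximal theory, so it must lie inside $\so(8,8+n)^{+++}$.

The first reading is decided by Theorem 3. The algebra $\so(M)$ embeds in $E_8$ only for $M\le16$. Indeed, $\so(17)$ has rank eight, so its roots would be roots of $E_8$, but they have two lengths. Hence {\em for $n\ge1$, the algebra $\so(8,8+n)^+$ does not embed in $E_N\oplus\mf k$, for any $N$ and any finite-dimensional $\mf k$}. The same follows for its over- and very-extensions. Taking $M=48$ proves that $K_{27}$ lies in no $E_N$.

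For the second reading, number the nodes of $\so(M)$, $M\ge16$, as $1,\dots,m$ in the usual way. The very-extension attaches a chain $0,-1,-2$ to node $2$. The $E_N$ diagram has legs of lengths $1$, $2$ and $N-4$. Its branch node must be node $2$, since the other branch node in type $D$ has two legs of length one. Thus the only candidate, up to exchange of the spinor nodes, is
\begin{equation}
\Gamma=\{-1,0,1,2,\dots,N-2\}.
\end{equation}
It has type $E_N$ precisely when $M\ge2N-2$. Its neighbours are $-2$ and $N-1$, together with node $N$ when $M=2N$. By Theorem 1, every $E_N$ in $\so(M)^{+++}$ has commutant
\begin{equation}
\so(M-2N+2)\oplus\C^2 .
\end{equation}
So the {\em complexified} half-maximal algebra does contain $E_{11}$, exactly when $n\ge4$. A semisimple $G$ can accompany it exactly when its complex Lie algebra embeds in $\so(n-4)$. Similarly, every $E_{11}$ in $K_{27}$ has commutant $\so(28)\oplus\C^2$. Thus $K_{27}$ does not contain $E_{11}\oplus\so(32)$, although the ranks agree.

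Now consider $\so(p,q)^{+++}$, with $8\le p\le q$ and $p+q=M\ge2N-2$. Nodes $p+1,\dots,m$ are black if $q-p\ge3$, and otherwise no node is black. The involution $\tau$ exchanges the spinor nodes if $q-p\equiv2$ mod $4$, and is trivial otherwise.

If $p\ge N-1$, then $\Gamma$ is invariant and its neighbours are white. If $p\le N-2$, there are two cases. For $q-p\ge3$, $\Gamma$ has a black neighbour. Otherwise $(p,q)=(N-2,N)$, and $\tau$ moves $\Gamma$. Theorem 2 therefore gives
\begin{equation}
\so(p,q)^{+++}\ \text{contains a real form of }E_N
\quad\Longleftrightarrow\quad p\ge N-1 .
\end{equation}
Sixteen supercharges fix $p=8$. Hence {\em no real form of $E_{10}$ or $E_{11}$ lies in $\so(8,8+n)^{+++}$, for any $n$}. This excludes the Chevalley generators suggested in \cite{ch}, and every other choice within this algebra. It applies to the CHL model as well as to the heterotic and type I theories.

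The affine part of the proposal survives. Nodes $-1,0,1,\dots,7$ form an $E_9$ diagram inside the split subalgebra $\so(8,8)^{+++}$, which commutes with $\so(n)$. For a semisimple gauge group, take $n=\dim G$ and embed $G$ by its adjoint representation. This gives $E_{9(9)}\times G$, and we have just seen that $E_9$ cannot be enlarged to $E_{10}$.

\section{The Heterotic String and its Symmetry Algebra}

String theory supplies a larger algebra than supergravity. When all of its directions are compactified on the lattice $II_{25,1}$, the bosonic half of the heterotic string has physical states that form the fake monster algebra \cite{fake,moore}; see also \cite{kt}. Its real roots are the lattice vectors of norm two, and no root has larger norm.

By Theorem 1, any $E_{10}$ in this algebra is conjugate to one generated by real root vectors. Its root lattice $II_{9,1}$ is unimodular, so
\begin{equation}
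II_{25,1}=II_{9,1}\oplus L ,
\end{equation}
where $L$ is even, unimodular and positive definite of rank sixteen. There are two such lattices, with root systems $E_8\oplus E_8$ and $D_{16}$. Both decompositions exist. Both give embeddings, because a violation of a Chevalley-Serre relation would need a root of norm at least four. Thus {\em the commutants of $E_{10}$ are exactly the two heterotic gauge algebras}.

For $E_{11}$, let $\delta$ be the null root of $E_9$. The last simple root has the form $\delta+\rho$, where $\rho$ is a root of $L$, and any root of $L$ will do. The commutant keeps the roots of $L$ orthogonal to $\rho$. So the eleventh node is taken from the gauge lattice, and the rank of $G$ drops to fifteen. Table 1 collects the results.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Algebra & Commutant of $E_{10}$ & Commutant of $E_{11}$\\ \hline\hline
$\so(8,8+n)^{+++}$ & no embedding & no embedding\\ \hline
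$\so(M,\C)^{+++}$, $M\ge20$ & $\so(M-18)\oplus\C^2$ & $\so(M-20)\oplus\C^2$\\ \hline
fake monster & $E_8\oplus E_8$ or $D_{16}$ & $E_7\oplus E_8$ or $A_1\oplus D_{14}$\\ \hline
\end{tabular}

\vskip 0.1in Table 1: All Commutants of $E_{10}$ and $E_{11}$
\end{center}

\section{Open Questions}

Our results are statements about Lie algebras. They leave the following questions.

\begin{itemize}
\item That $\so(8,8+n)^{+++}$ is an exact symmetry remains a conjecture. The first exclusion in section 3 does not depend on it. The second takes this algebra as the one from which the generators are to be chosen.

\item We have not determined the symmetries of the reduced matrix Lagrangians of \cite{ch}. Does some large $N$ limit of those models realize $E_9\times G$, or $E_{10}\times G$?

\item Does a version of Theorem 1 hold when the root lattice has several timelike directions? It would have to allow diagonal embeddings into several disconnected $E_N$ subdiagrams. Our proof uses Lorentzian signature throughout.
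\end{itemize}

\section*{Appendix A: Lorentzian Borcherds Algebras}

We call an infinite-dimensional Lie algebra $\g=\h\oplus\bigoplus_\alpha\g_\alpha$ a Lorentzian Borcherds algebra of rank $r$ if it has three properties.

\begin{itemize}
\item[(i)] $\h=\C\otimes\Lambda$ is abelian, where $\Lambda$ is an integral lattice of signature $(r-1,1)$. The roots are nonzero vectors of $\Lambda$ that span $\h$ and obey a bound $\alpha^2\le C$. Each $\g_\alpha$ is finite-dimensional, and $[h,x]=(\alpha|h)x$ on it.

\item[(ii)] The form extends to an invariant symmetric bilinear form on $\g$.

\item[(iii)] There is an antilinear involution $*$ fixing $\Lambda$, with $[x,y]^*=[y^*,x^*]$, such that $\langle x,y\rangle=(x|y^*)$ is positive definite on each $\g_\alpha$.
\end{itemize}

For Kac-Moody algebras, (iii) is Theorem 11.7 of \cite{kac}. For the fake monster algebra it is the no-ghost theorem \cite{fake}. Invariance shows that $\ad x^*$ is adjoint to $\ad x$, and that $[x,y]=(x|y)\alpha$ for $x\in\g_\alpha$, $y\in\g_{-\alpha}$.

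\head{Gradings:} Fix a future light cone. Call a nonzero real vector $\lambda$ {\em causal} if $\lambda^2\le0$. It grades $\g$ by giving $\g_\alpha$ the degree $-(\alpha|\lambda)$. We write $\g_e(\lambda)$, $\g_{\le e}(\lambda)$ and $\g_{\ge e}(\lambda)$ for the corresponding subspaces.

If $\lambda^2=-1$, the part of a root $\alpha$ orthogonal to $\lambda$ has norm at most $C+(\alpha|\lambda)^2$. So only finitely many roots have degree in a bounded interval, even when $\lambda$ varies in a compact set. Moreover $\g_0(\lambda)=\C\lambda\oplus\mf l$, where the Hermitian form is positive on the orthogonal complement $\mf l$ of $\lambda$. Hence $\g_0(\lambda)$ is finite-dimensional and reductive.

\head{Real roots:} A root is real if its norm is positive. It is then a root of some reductive $\g_0(\lambda)$, so it has multiplicity one. Its root vectors act locally nilpotently because root norms are bounded.

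We use the following standard facts \cite{kac,borcherds}. The number $2(\gamma|\beta)/\beta^2$ is an integer for any root $\gamma$ and real root $\beta$. The mirrors of the real roots cut the future cone into chambers, which the Weyl group permutes transitively. A chamber defines the positive real roots. Those that are not sums of two or more positive real roots form the set $\Pi$ of simple roots. Every positive real root is a sum of simple roots. Distinct simple roots have nonpositive product. The reflection $s_\pi$ in a simple root permutes the positive real roots other than $\pi$.

Any finite set of simple root vectors obeys the Chevalley-Serre relations and acts integrably. So the Birkhoff decomposition \cite{pk} applies to each element of our conjugating group. It can be written $u_-nu_+$, where $n$ normalizes $\h$, and $u_\pm$ are products of exponentials of positive and negative real root vectors.

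\head{Lemma 1:} {\em Suppose a subspace $S$ can be conjugated into $\g_{\le0}(\lambda_1)$ and also into $\g_{\ge0}(\lambda_2)$, with $\lambda_1,\lambda_2$ future timelike. Then it can be conjugated into
$$\mf q=\g_{\le0}(\lambda)\cap\g_{\ge0}(\lambda')$$
for some future timelike $\lambda,\lambda'$. The algebra $\mf q$ is finite-dimensional, has only real roots, and acts locally finitely on $\g$.}

\head{Proof:} We may take $\lambda_1,\lambda_2$ in the closed fundamental chamber, with $S\subset g_1\g_{\le0}(\lambda_1)\cap g_2\g_{\ge0}(\lambda_2)$. Write $g_1^{-1}g_2=u_-nu_+$. Then $(g_1u_-)^{-1}S$ lies in $\g_{\le0}(\lambda_1)\cap\g_{\ge0}(n\lambda_2)$.

The spaces $\g_{\le e}(\lambda)\cap\g_{\ge-e}(\lambda')$, $e\ge0$, are $\mf q$-invariant and exhaust $\g$. Each root in such a space has degree in $[-e,e]$ at some point of the segment from $\lambda$ to $\lambda'$. So the space is finite-dimensional. For $e=0$ each root is orthogonal to a timelike vector, and is therefore real. \qed

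\section*{Appendix B: Aligning the Cartan Subalgebras}

\head{Lemma 2:} {\em Let $U\subset\g$ be a finite-dimensional subspace that cannot be conjugated into $\g_{\le0}(\lambda)$ for any future causal $\lambda$. After conjugating $U$, there is a future timelike $\lambda$ with the following property. If $\mf n=\{x:[x,U]\subset U\}$, then $\mf n\cap\g_{\le0}(\lambda)$ has codimension at most one in $\mf n$, and contains every element of $\mf n$ that acts locally finitely on $\g$.}

\head{Proof:} {\em Step 1: an optimal grading.} Let $P(U)$ be the convex hull of $0$ and the roots occurring in elements of $U$. It meets the open future cone, since otherwise a separating hyperplane would put $U$ in some $\g_{\le0}(\lambda)$ with $\lambda$ future causal.

Let $\mu$ maximize $\sqrt{-\mu^2}$ on the part of $P(U)$ in the future cone. Call the maximum $d=d(U)>0$, and set $\lambda=\mu/d$. Differentiating along segments from $\mu$ shows that $U\subset\g_{\le d}(\lambda)$. It follows that $\mu$ is a convex combination of at most $r$ roots of degree exactly $d$.

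These roots have the form $\mu+\alpha'$, with $\alpha'\perp\mu$ and $\alpha'^2\le C+d^2$. Thus $\mu$ is the point of least norm in their affine span. In particular $\mu$ is rational, and $d$ is determined by their Gram matrix. That matrix is integral, with entries bounded in terms of $d$. So $d$ has only finitely many possible values below any bound. We replace $U$ by a conjugate with the least value of $d$.

{\em Step 2: a minimal vector.} Let $\bar X=(\bar X_i)$ list the degree $d$ components of a basis of $U$. Since $\mu$ is rational, the connected group ${\cal L}$ with Lie algebra $\mf l$ acts on $\g_d(\lambda)$ as a reductive algebraic group.

Suppose $0$ lies in the closure of ${\cal L}\bar X$. The Hilbert-Mumford criterion \cite{kempf} gives $l\in{\cal L}$ and a real $\xi\perp\lambda$ such that $(\alpha|\xi)>0$ for all roots occurring in $l\bar X$. For small $\varepsilon>0$, the degree defined by $\lambda+\varepsilon\xi$ is then at most $d-b\varepsilon$ on $P(lU)$, with $b>0$ fixed. The reversed Cauchy-Schwarz inequality gives
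$$d(lU)\le\frac{d-b\varepsilon}{\sqrt{1-\varepsilon^2\xi^2}}<d,$$
which is impossible. Hence a point $X=(X_i)$ of least norm in the orbit closure is nonzero.

Minimality gives $\sum_i\langle[z,X_i],X_i\rangle=0$ for all $z\in\mf l$. So $\sum_i[X_i,X_i^*]$ is a multiple of $\lambda$. Pairing with $\lambda$, we find
\begin{equation}
\sum_i[X_i,X_i^*]=d\,\|X\|^2\lambda .
\end{equation}

{\em Step 3: positivity.} For $Y\in\g_e(\lambda)$ with $e>0$, put $Z_i=[X_i^*,Y]$. The Jacobi identity gives
\begin{equation}
\sum_i\|[X_i,Y]\|^2=de\,\|X\|^2\|Y\|^2+\sum_i\langle Z_i,Z_i\rangle .
\label{pos}
\end{equation}
If $e\ne d$, the last sum is nonnegative. If $e=d$, the only negative contribution comes from the components along $\lambda$, and $(Z_i|\lambda)=d\langle Y,X_i\rangle$. The right side is then at least
$$d^2\sum_i\left(\|X_i\|^2\|Y\|^2-|\langle Y,X_i\rangle|^2\right).$$
So a nonzero $Y$ can commute with all the $X_i$ only if $e=d$ and every $X_i$ is a multiple of $Y$.

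In each degree, the dimension of the commutant is constant along an orbit and cannot fall in a limit. Hence the commutant of $\bar X$ in positive degrees has dimension at most one, and lies in degree $d$. If $x\in\mf n$ has a leading term $y$ of positive degree, then $y$ commutes with $\bar X$, because $[x,U]\subset\g_{\le d}(\lambda)$. This proves the bound on the codimension.

Suppose such an $x$ exists. Choose $l_k\in{\cal L}$ with $l_k\bar X\to X$, such that $l_ky/\|l_ky\|$ has a limit $Y$. All the $X_i$ are multiples of $Y$, so (\ref{pos}) shows that $\ad Y$ is injective in each degree $e>d$. Injectivity is an open condition, so the same holds for $\ad y$. Repeated application of $\ad x$ to a root vector of degree above $d$ therefore reaches arbitrarily high degree. Thus $x$ is not locally finite. \qed

\head{Lemma 3:} {\em Let $\mf a$ be a Kac-Moody algebra each of whose nodes lies in a connected two-node subdiagram of finite type. Let $\phi:\mf a\to\g$ be a homomorphism whose image cannot be conjugated into $\g_{\le0}(\lambda)$ for any causal $\lambda$. After conjugation, the images $\phi(h_i)$ of the simple coroots are real vectors in $\h$, with integer eigenvalues on $\g$.}

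\head{Proof:} Let $\mf s$ be the simple subalgebra belonging to one of these subdiagrams. Let $U$ be the image of a finite-dimensional $\mf s$-submodule that generates $\mf a$. Then $\phi(\mf s)$ normalizes $U$, and Lemma 2 applies with either time orientation. By a classical theorem of Lie, the only finite-dimensional simple algebra with a subalgebra of codimension one is $\mf{sl}_2$. So $\phi(\mf s)$ satisfies the hypothesis of Lemma 1 and acts locally finitely. Each $\phi(h_i)$ is therefore diagonalizable, with integer eigenvalues.

Now let $U$ be spanned by the images of the Chevalley generators and the Cartan subalgebra of $\mf a$. The span of the $\phi(h_i)$ normalizes $U$ and consists of locally finite elements. By Lemmas 2 and 1, it can be conjugated into some $\mf q$. In a finite-dimensional complex Lie algebra, commuting diagonalizable elements lie in a Cartan subalgebra, and all Cartan subalgebras are conjugate. Since $\h$ is a Cartan subalgebra of $\mf q$, and the roots of $\mf q$ are real, we can conjugate the $\phi(h_i)$ into $\h$. They are real vectors because the roots span. \qed

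\head{Lemma 4:} {\em For $N\ge10$ and $\lambda$ causal, $\g_{\le0}(\lambda)$ contains no copy of $E_N$.}

\head{Proof:} We first show that finitely generated subalgebras of $\g_0(\lambda)$ have polynomial growth. Only null $\lambda$ needs an argument. The imaginary roots orthogonal to $\lambda$, if there are any, are integer multiples of a null vector $\eta$. For $x\in\g_{a\eta}$ and $y\in\g_{b\eta}$, put $z=[x^*,y]$. Since $[x,x^*]$ commutes with $y$, we have $\langle[x,y],[x,y]\rangle=\langle z,z\rangle$.

We claim that both sides vanish for $0<a\le b$, by induction on $a+b$. If $a=b$, then $z$ is a multiple of $\eta$. If $a<b$, then $\langle z,z\rangle=\langle y,[x,z]\rangle=0$ by induction. Using $*$ for the remaining signs, we see that the bracket of two imaginary root vectors of $\g_0(\lambda)$ lies in $\h$.

Take as generators $\h$ and finitely many root vectors of $\g_0(\lambda)$. The brackets of length at most $k$ are spanned by the generators, real root vectors, and brackets of a generator with a real root vector. The real roots involved have multiplicity one and lie in a ball of radius $O(k)$. This proves polynomial growth.

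Now $E_N$ is simple and contains a free Lie algebra on two generators, by Corollary 9.12 of \cite{kac}. So its projection to $\g_0(\lambda)$ must vanish. But $[h_i,e_i]=2e_i$ cannot hold for nonzero elements of strictly negative degree. \qed

\section*{Appendix C: Proof of Theorem 1}

Label the nodes so that the first $k$ form $E_k$, for $8\le k\le N$. By Lemmas 3 and 4 we may assume that the vectors $\alpha_i=\phi(h_i)$ are real and lie in $\h$. Let $\mf t$ be their span.

Invariance makes their Gram matrix a real multiple of the Cartan matrix of $E_N$. The multiple is positive, since a Lorentzian space has no negative semidefinite subspace of dimension eight. Rescale the form, and with it the identification of roots with vectors, so that $\alpha_i^2=2$. Then $(\beta|\alpha_i)\in\Z$ for every root $\beta$. The space $\mf t$ is Lorentzian, so $\mf t^\perp$ is Euclidean. The element $\phi(e_i)$ is a sum of root vectors whose roots project to $\alpha_i$ in $\mf t$. We do not yet know that $\alpha_i$ is itself a root.

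Let $\delta\in\mf t$ be the null root of $E_9$. Using the Chevalley involution, we may take it to be future directed. Let $\Phi_\delta$ be the set of real roots of $\g$ orthogonal to $\delta$, and $W_\delta$ the group generated by their reflections.

Any root $\gamma$ occurring in $\phi(e_{10})$ has $(\gamma|\delta)=-1$. Comparing its integer pairings with the coroots of $\beta$ and $\beta+j\delta$ gives
\begin{equation}
\beta,\ \beta+j\delta\in\Phi_\delta,\quad j>0\qquad\Longrightarrow\qquad\beta^2\le2j .
\label{level}
\end{equation}
This is where the tenth node rules out embeddings of higher index.

\head{Lifting the Weyl group:} The space $\mf t\cap\alpha_i^\perp$ contains a timelike vector. Its commutant $\mf r_i$ is therefore finite-dimensional and reductive, and it contains $\phi(e_i)$ and $\phi(f_i)$. The usual reflection element built from these two generators acts on $\mf t$ as $s_i$. It takes $\h$ to another Cartan subalgebra of the commutant of $\mf t$. Correcting by an inner automorphism of that commutant, we get an element of the Weyl group of $\mf r_i$ that restricts to $s_i$ on $\mf t$.

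Thus every element of $W(E_N)$ lifts to an element of the Weyl group of $\g$ preserving $\mf t$. Elements of $W(E_9)$ lift to $W_\delta$.

Let $V$ be the real span of the $E_8$ roots, and $V'$ the orthogonal complement of $\alpha_1,\dots,\alpha_{10}$. Then $\delta^\perp=V\oplus\R\delta\oplus V'$. Write $\hat x$ for the component of $x$ in $V$. For any root $\beta$, the vector $\hat\beta$ is in the $E_8$ lattice, since that lattice is self-dual. For each $\nu$ in the $E_8$ lattice, a translation in $W(E_9)$ has a lift $w_\nu\in W_\delta$ with
\begin{equation}
w_\nu x=x+(\nu|x)\delta\quad(x\in V),\qquad w_\nu\delta=\delta,\qquad w_\nu V'=V' .
\label{trans}
\end{equation}

\head{Lemma 5:} {\em Every root in $\Phi_\delta$ is either a real root of $E_9$ or orthogonal to $\alpha_1,\dots,\alpha_9$.}

\head{Proof:} Let $\Psi$ be an irreducible component of $\Phi_\delta$ that is not orthogonal to $V$. It is invariant under $W_\delta$, so it is infinite by (\ref{trans}). It is therefore a reduced irreducible affine root system. Its projection spans $V$, since $W(E_8)$ acts irreducibly. By Macdonald's classification \cite{mac}, $\Psi$ is either affine $E_8$ or belongs to one of the classical series $A_l$, $B_l$, $B_l^\vee$, $C_l$, $C_l^\vee$, $BC_l$, $D_l$, with $l\ge8$.

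Suppose $\Psi$ is classical. The standard coordinates give vectors $\epsilon_a$ in its span, and numbers $c,j>0$, with these properties:
\begin{itemize}
\item[(a)] For $a\ne b$, the vectors $\epsilon_a-\epsilon_b+j\Z\delta$ lie in $\Psi$ and have norm $2c$.
\item[(b)] $W_\delta$ permutes the vectors $\pm\epsilon_a+j\Z\delta$.
\item[(c)] $\sum_a(x|\epsilon_a)^2\le c\,x^2$ for $x\in\delta^\perp$.
\end{itemize}
In type $A$ the $\epsilon_a$ are the weights of the vector representation. In the other types they are orthogonal, of norm $c$. By (a) and (\ref{level}), $c\le j$.

The $\hat\epsilon_a$ span $V$, and their differences lie in the $E_8$ lattice. So one of them, $v$, has length $|v|\ge1/\sqrt2$. Let $s$ be the multiplicity of $v$ in the family $(\pm\hat\epsilon_a)$. By (b) this family is $W(E_8)$-invariant. Every nonzero orbit of $W(E_8)$ has at least $240$ elements. Summing (c) over an orthonormal basis of $V$ gives
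$$8c\ge\sum_a|\hat\epsilon_a|^2\ge120\,s|v|^2 .$$

Choose a root $\nu$ of $E_8$ with $(\nu|v)>0$. Modulo $\delta$, the map $w_\nu$ permutes the $s$ vectors $\pm\epsilon_a$ that project to $v$. For one of them, $\epsilon$, there is an integer $1\le t\le s$ with $w_\nu^t\epsilon=\epsilon+t(\nu|v)\delta$. By (b), $t(\nu|v)$ is a positive multiple of $j$. Therefore
\begin{equation}
15\,s|v|^2\le c\le j\le\sqrt2\,s|v| .
\end{equation}
This contradicts $|v|\ge1/\sqrt2$.

So $\Psi$ is affine $E_8$, and projection to $V$ is an isomorphism on its span modulo $\delta$. For $\beta\in\Psi$, it follows that $\hat\beta\ne0$ and $w_\nu\beta=\beta+(\nu|\hat\beta)\delta$. Write $\hat\beta$ as $u$ times a primitive lattice vector, $u\ge1$. By self-duality we can choose $(\nu|\hat\beta)=u$. Then (\ref{level}) gives
$$2u^2\le\hat\beta^2\le\beta^2\le2u .$$
Hence $u=1$, $\hat\beta$ is a root of $E_8$, and $\beta=\hat\beta+a\delta$. Finally $a=-(\beta|\alpha_{10})$ is an integer. \qed

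\head{Regularity:} A root projecting to $\alpha_1$ in $\mf t$ has norm at least two and lies in $\Phi_\delta$. By Lemma 5 it equals $\alpha_1$. All the $\pm\alpha_i$ are conjugate under $W(E_N)$. Using the lifts, we conclude that
\begin{equation}
\text{the only root of $\g$ projecting to $\pm\alpha_i$ is $\pm\alpha_i$ itself.}
\label{reg}
\end{equation}
In particular $\phi(e_i)\in\g_{\alpha_i}$ and $\phi(f_i)\in\g_{-\alpha_i}$. It remains to make these roots simple.

\head{The first nine nodes:} Take a future timelike $\lambda_0$ giving $\alpha_1,\dots,\alpha_9$ positive degree, and put $\lambda=\delta+\varepsilon\lambda_0$. If a real root $\beta$ is orthogonal to $\lambda$, the Cauchy-Schwarz inequality in $\lambda^\perp$ gives
$$(\beta|\delta)^2\le\beta^2(\delta|\lambda)^2/|\lambda^2|=O(\varepsilon),$$
uniformly in $\beta$. Since $(\beta|\delta)$ is an integer, it vanishes once $\varepsilon$ is small enough. Choose a chamber whose closure contains such a $\lambda$. In this chamber $\alpha_1,\dots,\alpha_9$ are positive, and $(\beta|\delta)\le0$ for all positive real roots $\beta$.

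Suppose $\alpha_i$, $i\le9$, is a sum of positive real roots. All of them lie in $\Phi_\delta$. By Lemma 5, those that are not roots of $E_9$ add up to a nonnegative multiple of $\delta$. Since $\alpha_i$ is simple in $E_9$, the sum has only one term. Thus $\alpha_1,\dots,\alpha_9\in\Pi$.

\head{The remaining nodes:} Suppose $\alpha_1,\dots,\alpha_k\in\Pi$, with $k\ge9$. Let $\Pi_k$ consist of the simple roots orthogonal to all of them. We claim:
\begin{equation}
\text{a positive real root orthogonal to $\alpha_1,\dots,\alpha_k$ is a sum of roots in $\Pi_k$.}
\label{perp}
\end{equation}
By Theorem 4.3 of \cite{kac}, some combination $\kappa$ of $\alpha_1,\dots,\alpha_k$ with positive coefficients has $(\kappa|\alpha_i)\le0$ for $i\le k$. It then has nonpositive product with every simple root. Write the given root $\beta$ as a sum of simple roots. Each summand is orthogonal to $\kappa$, and one of them, $\pi$, has $(\beta|\pi)>0$. This $\pi$ is not among $\alpha_1,\dots,\alpha_k$, so it lies in $\Pi_k$. Either $\beta=\pi$, or we can apply induction on the degree to $s_\pi\beta$. This proves (\ref{perp}).

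Now let $k<N$ and $\gamma=\alpha_{k+1}$. Define a set $\Pi'$ and a level $\ell$ by
$$\Pi'=\Pi,\ \ \ell(\beta)=-(\beta|\delta)\quad(k=9),\qquad
\Pi'=\Pi_{k-1},\ \ \ell(\beta)=-(\beta|\alpha_k)\quad(k\ge10).$$
The level is a nonnegative integer on $\Pi'$. It vanishes exactly on $\Pi_k$, together with $\alpha_1,\dots,\alpha_9$ when $k=9$. Up to sign, $\gamma$ is a sum of roots in $\Pi'$, and $\ell(\gamma)=1$. So $\gamma$ is positive.

The same is true of every image of $\gamma$ under the group generated by reflections in $\Pi_k$. This group fixes $\alpha_1,\dots,\alpha_k$. Conjugating $\phi$, we may assume that $\gamma$ has the least degree in its orbit. Then $\gamma$ has nonpositive product with every root of level zero in $\Pi'$.

Write $\gamma$ as one root $\pi\in\Pi'$ of level one plus roots in $\Pi'$ of level zero. We have $(\pi|\alpha_k)=-1$; for $k=9$ this is because only $\alpha_9$ has coefficient one in $\delta$. Integrality then gives $\pi^2\le2$. Hence
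$$2=\gamma^2\le(\gamma|\pi)\le\pi^2\le2 .$$
So $s_\pi\gamma=\gamma-2\pi$. This root has level $-1$, and cannot be positive, since it would then be a sum of roots in $\Pi'$. Therefore $\gamma=\pi$. By induction all the $\alpha_i$ are simple.

\head{The commutant:} The commutant of $\phi(E_N)$ is $\h$-invariant. It meets $\h$ in $\mf t^\perp$, and its roots are orthogonal to $\mf t$. Conversely, if a root $\beta$ is orthogonal to $\mf t$, then $\beta\pm\alpha_i$ are not roots, by (\ref{reg}). So $\g_\beta$ lies in the commutant. These roots form a finite root system, and its simple roots are $\Pi_N=\Gamma^\perp$ by (\ref{perp}). \qed

\section*{Appendix D: Real Forms and Affine Subalgebras}

\head{Proof of Theorem 2:} Let $\sigma$ be the complex conjugation of the real form. We use the following result of \cite{bbbr}. The minimal $\sigma$-invariant positive parabolic subalgebras are all conjugate, and their type is the set of black nodes. Consequently a $\sigma$-invariant positive parabolic of type $J$ exists exactly when $J$ contains the black nodes and $\tau J=J$. In that case it can be taken to be standard, with a $\sigma$-invariant Levi subalgebra.

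If $\Gamma$ satisfies the stated condition, then $J=\Gamma\cup\Gamma^\perp$ is such a set. The algebra $E_N$ is the only infinite-dimensional simple ideal of the Levi subalgebra. It is therefore $\sigma$-invariant, and its fixed points are the required real form.

Conversely, let $\mf e\cong E_N$ be a $\sigma$-invariant subalgebra. Call a subspace {\em bounded below} if its intersection with the positive Borel subalgebra has finite codimension in it. This property is preserved by the generators of the conjugating group. It is also preserved by $\sigma$, since the form is almost split. So the sum $\mf p$ of $\mf e$ and all $\mf e$-submodules of $\g$ that are bounded below is $\sigma$-invariant.

To identify $\mf p$, conjugate $\mf e$ to a subdiagram $\Gamma$ by Theorem 1. The parabolic decomposition for $J=\Gamma\cup\Gamma^\perp$ is a sum of $\mf e$-modules,
$$\g=\mf u_-\oplus\mf e\oplus\mf c\oplus\mf u_+ ,$$
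where $\mf c$ is the commutant. The submodule $\mf c\oplus\mf u_+$ is bounded below.

Any submodule that is bounded below projects to a proper ideal of $\mf e$, which is zero. Its projection to $\mf u_-$ is finite-dimensional, so $\mf e$ acts trivially on it. That projection then lies in $\mf c$, and is also zero. Thus $\mf p=\mf e\oplus\mf c\oplus\mf u_+$ is a parabolic of type $J$. It follows that $\Gamma$ has no black neighbour and that $\tau J=J$. Since $\Gamma$ is the only component of $J$ of infinite type, $\tau\Gamma=\Gamma$. \qed

\head{Proof of Theorem 3:} An embedding $\mf s\subset E_8$ gives $\mf s^+\subset E_9\subset E_N$. For the converse we may assume that $\mf s$ has rank at least two. Let $\mf a=\mf s^+$, with central element $K$ and derived algebra $\mf a'$. By Proposition 1.7 of \cite{kac}, a nonzero ideal of $\mf a$ either equals $\C K$ or contains $\mf a'$. The projection to $\mf k$ therefore kills $K$, and so the projection to $\g=E_N$ is injective.

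Some conjugate of $\mf a$ lies in $\g_{\le0}(\lambda)$ with $\lambda$ causal. Otherwise Lemma 3 would make $K$ a nonzero real vector in $\h$. It would be null, by invariance of the form, and $\mf a$ would lie in $\g_0(K)$, a contradiction.

As in Lemma 4, the projection to $\g_0(\lambda)$ cannot kill $\mf a'$. So $\g_0(\lambda)$ is infinite-dimensional, and $\lambda$ is null. There is a null root orthogonal to $\lambda$. Indeed, among infinitely many real roots orthogonal to $\lambda$, two have product $2$, and their difference is such a root. Thus $\lambda$ is proportional to a null root.

By Proposition 5.7 of \cite{kac}, every null root is conjugate to one supported on an affine subdiagram. The only affine subdiagram of $E_N$ is $E_9$. We may therefore assume that $\lambda$ is a multiple of $\delta$. The derived algebra of $\g_0(\lambda)$ is then $E_9'\oplus A_{N-10}$.

The perfect algebra $\mf a'$ has infinite-dimensional image in this algebra. So its map to the loop algebra $E_8\otimes\C[z,z^{-1}]$ is nonzero. The map is nonzero on $\mf s$, which generates $\mf a'$ as an ideal. Evaluation at a suitable $z$ embeds $\mf s$ in $E_8$. \qed

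\end{document}
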